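\documentclass[11pt,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, margin=2cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\title{Thomassen's conjecture for directed girth:\\ semidegree and feedback arc sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thomassen conjectured in 1983 that large minimum degree forces a subgraph in which both the minimum degree and the girth are large. For digraphs, the version which asks only for large out-degrees is now completely understood. We settle the version which asks for large in-degrees as well. Every digraph of sufficiently large minimum semidegree has a subdigraph of minimum semidegree at least $k$ and directed girth at least $5$. The number $5$ cannot be increased, even for $k=2$ and for hosts of arbitrarily large strong connectivity. In fact, the only cycles that can be avoided are the digon, the two triangles and the directed $4$-cycle.

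We also prove that the directed conjecture holds for every girth, with a linear bound, when density is measured by the least degeneracy of a feedback arc set. In particular, every digraph of dichromatic number greater than $c_gk$ has a subdigraph of minimum semidegree at least $k$ and directed girth greater than $g$. Both positive results come from a duality theorem for short directed cycles.
\end{abstract}

\section{Introduction}

In 1983, Thomassen~\cite{Th} conjectured that for any $k$ and $g$, a graph of large enough minimum degree must have a subgraph with minimum degree at least $k$ and girth at least $g$. The largest girth for which this has been proved is $6$, by K\"uhn and Osthus~\cite{KO}.

Problems of this kind can be stated in a common language~\cite{CJPS,CS}. Given a parameter $\rho$, a graph or digraph $F$ is \emph{$\rho$-avoidable} if for every $k$ there is a $d$ such that every host $D$ with $\rho(D)\ge d$ has an $F$-free subgraph $H$ with $\rho(H)\ge k$. For the minimum out-degree $\delta^+$, Dellamonica, Koubek, Martin and R\"odl~\cite{DKMR} proved that all directed cycles are avoidable. Christoph, Janzer, Petrova and Steiner~\cite{CJPS} asked for a characterization, and handled all orientations of $C_3$ and $C_5$. The characterization was completed by Lei, Wang, Xu and Yang~\cite{LWXY1,LWXY2} and by Christoph and Steiner~\cite{CS}: a digraph is $\delta^+$-avoidable exactly when one of its cycles has different numbers of forward and backward arcs.

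These theorems give no control over in-degrees, and indeed a digraph of huge minimum out-degree need not have any subdigraph of minimum in-degree $2$. In this paper we study the two-sided problem. Here the parameter is the \emph{minimum semidegree} $\delta^0=\min\{\delta^+,\delta^-\}$, and the counterpart of girth is the \emph{directed girth}, the length of a shortest directed cycle. Our first result is a directed analog of the K\"uhn--Osthus theorem.

\begin{theorem}\label{thm:five}
For every $k$ there is a $d$ such that every digraph $D$ with $\delta^0(D)\ge d$ has a subdigraph $H$ with $\delta^0(H)\ge k$ which has directed girth at least $5$ and contains no orientation of a triangle.
\end{theorem}

In view of~\cite{DKMR}, one might expect this to be the first case of a theorem about all girths. Our second result shows that it is the last case.

\begin{theorem}\label{thm:forced}
Let $F$ be an orientation of a cycle of length at least $4$, other than the directed $4$-cycle. For every $d$ there is a strongly $d$-connected oriented graph in which every subdigraph of minimum semidegree at least $2$ contains $F$.
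\end{theorem}

Together, the two theorems decide every cycle: \emph{a cycle is $\delta^0$-avoidable if and only if it has length at most $3$ or is the directed $4$-cycle.} In particular, no odd cycle of length at least $5$ is $\delta^0$-avoidable, although all odd cycles are avoidable for the minimum degree, for the minimum out-degree, and for the chromatic number~\cite{St}. Theorem~\ref{thm:forced} also rules out a version of Thomassen's conjecture for strong connectivity. Its proof applies to many other digraphs $F$, including every digraph in which each arc has been subdivided at least twice.

Is there a two-sided notion of density for which the conjecture does hold? The undirected conjecture is really about degeneracy, and there is a standard way of transferring such a parameter to digraphs (see~\cite{AACL,DIRT} for the clique number and the maximum degree). Given a linear ordering of $V(D)$, an arc is \emph{backward} if its head precedes its tail, and the backward arcs form the undirected \emph{backedge graph}. Let $\beta(D)$ be the least degeneracy of a backedge graph of $D$. Equivalently, $\beta(D)$ is the least degeneracy of a feedback arc set. If $D$ arises from a graph by replacing each edge with a digon, then $\beta(D)$ is the degeneracy of that graph. Moreover, every digraph $D$ has a subdigraph of minimum semidegree at least $\beta(D)$. For this parameter we prove the directed conjecture in full.

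\begin{theorem}\label{thm:beta}
For every $g\ge2$ there is a constant $c_g$ such that, for all $k\ge1$, every digraph $D$ with $\beta(D)\ge c_gk$ has a subdigraph $H$ with $\beta(H)\ge k$ and directed girth greater than $g$.
\end{theorem}

The linear dependence on $k$ is clearly optimal. No linear bound is possible for undirected girth at least $5$, as complete graphs show.

The \emph{dichromatic number} $\vec\chi(D)$ is the least number of acyclic sets needed to partition $V(D)$. It is at most $\beta(D)+1$, so we obtain the following.

\begin{corollary}\label{cor:dichromatic}
Every digraph $D$ with $\vec\chi(D)\ge c_gk+1$ has a subdigraph of minimum semidegree at least $k$ and directed girth greater than $g$.
\end{corollary}

This is a degree version of the directed Erd\H{o}s--Hajnal problem, which asks for a subdigraph of large directed girth and large dichromatic number. Charbit and Coulomb~\cite{CC} solved that problem for tournaments. Its undirected original was recently answered in the negative by Kohlmeyer and Kruer (see~\cite{NW}).

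Theorems~\ref{thm:five} and~\ref{thm:beta} both rest on our last result, a duality theorem for short directed cycles. Call a set of arcs \emph{$K$-sparse} if each of its arcs can be assigned to one of its two ends so that no vertex receives more than $K$ arcs.

\begin{theorem}\label{thm:duality}
For every $g\ge2$ there is an integer $b_g$ such that, for all $k\ge1$, every digraph $D$ has at least one of the following.
\begin{enumerate}[label=(\alph*)]
\item A subdigraph $H$ with $\beta(H)\ge k$ and a homomorphism from $H$ to an oriented graph whose underlying graph has girth greater than $g$.
\item A $b_gk$-sparse set of arcs meeting every directed cycle of length at most $g$.
\end{enumerate}
\end{theorem}

\section{Notation and preliminaries}

Digraphs are finite and non-empty, with no loops and no parallel arcs. A \emph{digon} is a directed cycle of length $2$, and an \emph{oriented graph} is a digraph without digons. We write $(u,v)$ for the arc with tail $u$ and head $v$, and $\Delta^+(D)$ for the maximum out-degree. A \emph{homomorphism} is a map between vertex sets which sends arcs to arcs. A digraph is \emph{strongly $d$-connected} if it has more than $d$ vertices and stays strongly connected after the deletion of any set of fewer than $d$ vertices. For a weight function $f$ and a set $S$, we put $f(S)=\sum_{x\in S}f(x)$.

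The edges of a $K$-degenerate graph form a $K$-sparse set, and a $K$-sparse set forms a $2K$-degenerate graph. The next observation records the two properties of $\beta$ used in the introduction. With Theorem~\ref{thm:beta}, it gives Corollary~\ref{cor:dichromatic}.

\begin{observation}\label{obs:beta}
Every digraph $D$ satisfies $\vec\chi(D)\le\beta(D)+1$ and has a subdigraph of minimum semidegree at least $\beta(D)$.
\end{observation}
\begin{proof}
An independent set of a backedge graph is acyclic in $D$, which gives the first assertion. For the second, suppose that no subdigraph has minimum semidegree at least $k$. Repeatedly remove a vertex with in-degree or out-degree less than $k$ in what remains. In the first case put it in the leftmost free position of an ordering, and otherwise in the rightmost. Each vertex is joined by backward arcs to fewer than $k$ of the vertices removed after it, so $\beta(D)<k$.
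\end{proof}

We use the following standard form of the Lov\'asz Local Lemma.

\begin{lemma}[\cite{EL}, see also \cite{MR}]\label{lem:LLL}
Consider finitely many events, each determined by some of a family of independent random variables. Suppose that, for each event, the events sharing a variable with it (itself included) have total probability at most $1/4$. Then with positive probability no event occurs.
\end{lemma}

The next lemma is the weighted form of an argument of Kreutzer, Oum, Seymour, van der Zypen and Wood~\cite{KOSZW}.

\begin{lemma}\label{lem:coloring}
Let $V$ be a finite set, and let $\omega(v,u)\ge0$ be given for distinct $u,v\in V$, with $\sum_u\omega(v,u)\le W$ for every $v$. For every $t\ge1$, the set $V$ can be partitioned into at most $t^2$ classes so that, for every $v$, the sum of $\omega(v,u)$ over the other vertices $u$ in the class of $v$ is at most $W/t$.
\end{lemma}
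\begin{proof}
Order $V$. Going forwards, give each $v$ one of $t$ colors, choosing a color that carries at most a $1/t$ fraction of its weight on earlier vertices. Going backwards, produce a second coloring in the same way for the weight on later vertices. The pairs of colors define the classes.
\end{proof}

Finally, we need a target for our homomorphisms. It comes from the deletion argument of Erd\H{o}s~\cite{Er}.

\begin{lemma}\label{lem:target}
For all $g\ge2$ and $\gamma>0$ there is an oriented graph $J$ whose underlying graph has girth greater than $g$, and which has an arc from $A$ to $B$ whenever $A,B\subseteq V(J)$ have size at least $\gamma|V(J)|$.
\end{lemma}
\begin{proof}
On $n$ vertices, make each ordered pair an arc independently with probability $p=n^{-1+1/(2g)}$. The expected number of digons and oriented cycles of length at most $g$ is $O(\sqrt n)$. The probability that there are disjoint sets of size at least $\gamma n/5$ with no arc from the first to the second is at most $4^ne^{-p(\gamma n/5)^2}=o(1)$. For large $n$, we can therefore take an outcome with no such pair and destroy all short cycles by deleting at most $n/2$ vertices. The result is as required, since any two sets of size at least $\gamma n/2$ have disjoint subsets of size at least $\gamma n/5$.
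\end{proof}

\section{Constructions}

In this section we prove Theorem~\ref{thm:forced}. As in~\cite{CJPS,LWXY1}, the host is built from trees which every dense subdigraph has to enter. The new feature is that a tree vertex has both out-children and in-children. A subdigraph which contains the vertex must contain a child of each kind, and this allows us to impose any number of demands at once. We prove the theorem for the following larger class of digraphs.

\begin{definition}
A digraph $F$ is \emph{threaded} if it consists of a linearly ordered set $B$ and a non-empty family of internally disjoint oriented paths, called \emph{threads}, with the following properties.
\begin{itemize}
\item Every thread has length at least $2$, joins two distinct vertices of $B$, and has no internal vertex in $B$.
\item Every thread of length at least $3$ has an internal vertex of in-degree and out-degree $1$.
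\item Every thread which is a directed path of length $2$ goes from its smaller end to its larger end.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:threaded}
For every threaded digraph $F$ and every $d\ge2$ there is a strongly $d$-connected oriented graph $D$ in which every subdigraph of minimum semidegree at least $2$ contains $F$.
\end{lemma}
\begin{proof}
Take disjoint sets $X,Z,R^+,R^-$, where $X=\{1,\dots,N\}$ for a sufficiently large $N$ and the other three sets have size $d$. Their elements are called \emph{terminals}.

A \emph{gadget} is an ordered pair $G=(G^+,G^-)$ in which each entry is either a set of $d$ terminals or a gadget defined earlier. To build a copy of $G$, create a new vertex $v$, its \emph{root}. If $G^+$ is a set of terminals, add arcs from $v$ to all of them. Otherwise, build $d$ separate copies of $G^+$ and add arcs from $v$ to their roots. Do the same for $G^-$, with the arcs directed towards $v$. The $2d$ neighbors which $v$ obtains in this way are its \emph{out-children} and \emph{in-children}.

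We make a list of gadgets for each thread $P=p_0p_1\dots p_{q+1}$. Suppose first that some internal vertex $p_i$ has in-degree and out-degree $1$. Fix one such vertex, and number $P$ so that $(p_{i-1},p_i)$ and $(p_i,p_{i+1})$ are arcs. Given disjoint $d$-sets $A,A'\subseteq X$, put $G_0=A$ and $G_{q+1}=A'$. For $j=1,\dots,i-1$ let
\[
G_j=\begin{cases}(G_{j-1},R^-)&\text{if $(p_j,p_{j-1})$ is an arc of $P$,}\\ (R^+,G_{j-1})&\text{otherwise.}\end{cases}
\]
Define $G_j$ for $j=q,\dots,i+1$ in the same way, with $j+1$ in place of $j-1$. Finally, let $G_i=(G_{i+1},G_{i-1})$. If $q\ge2$, we list $G_i$ for every choice of $(A,A')$. If $q=1$, we list $G_i=(A',A)$ only when $\max A<\min A'$, and we call these gadgets \emph{short}.

If $P$ has no such internal vertex, then $q=1$ and $p_1$ is a sink or a source. For every $d$-set $A\subseteq X$ we list $(R^+,A)$ if $p_1$ is a sink, and $((A,R^-),R^-)$ if $p_1$ is a source.

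Let $L_1,\dots,L_m$ be the concatenation of these lists, so that each index belongs to one thread. Put
\[
U_0=(Z,R^-),\qquad U_j=(U_{j-1},L_j)\quad(1\le j\le m),\qquad U=(U_m,Z).
\]
For each $r\in R^+$, build $d$ copies of $U$ and add arcs from $r$ to their roots. For each $r\in R^-$, build $d$ copies of $U$ and add arcs from their roots to $r$. Lastly, add all arcs from $R^-$ to $X$ and from $X$ to $R^+$. This defines an oriented graph $D$ in which every non-terminal has exactly one neighbor besides its children.

To check connectivity, delete fewer than $d$ vertices. By following surviving out-children, every remaining non-terminal reaches a terminal, and symmetrically it is reached from one. Following out-children from a surviving vertex of $R^+$ leads to a root of $U_0$, and hence to every surviving vertex of $Z$. Every surviving vertex of $Z$ reaches every surviving vertex of $R^-$ through a root of $U$. Together with the arcs from $R^-$ to $X$ and from $X$ to $R^+$, this shows that the remaining digraph is strongly connected.

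Now let $H\subseteq D$ have minimum semidegree at least $2$. Then
\begin{equation}\label{eq:children}
\text{every non-terminal of $H$ is joined in $H$ to an out-child and to an in-child.}
\end{equation}
We first show that $H$ meets $R^+\cup R^-$. If it does not, then by~\eqref{eq:children} and induction, $H$ contains no root of a gadget whose recursive definition involves $R^+$ or $R^-$. So $V(H)$ consists of vertices of $X\cup Z$ and roots of short gadgets. These vertices induce an acyclic digraph, because short gadgets lead upwards in $X$. This is a contradiction.

All out-neighbors of $R^+$ and all in-neighbors of $R^-$ are roots of $U$, so $H$ contains such a root. By~\eqref{eq:children}, it contains for each $j\ge 1$ a root of $U_j$ and an in-child of this root, which is the root of a copy of $L_j$. Fix such a copy for every $j$. These $m$ copies share only terminals.

Suppose that $L_j$ was listed for a thread $P$ and a pair $(A,A')$. Applying~\eqref{eq:children} repeatedly, we find in $H$ a copy of $P$ with $p_0\in A$ and $p_{q+1}\in A'$, whose internal vertices are non-terminals of the fixed copy of $L_j$. Suppose instead that $L_j$ was listed for $P$ and a single set $A$. Then $H$ contains a non-terminal of the fixed copy all of whose in-neighbors (if $p_1$ is a sink) or out-neighbors (if $p_1$ is a source) lie in $A$. This gives a copy of $P$ with both ends in $A$.

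Color each pair $x<x'$ in $X$ by recording, for each thread $P$, whether one of the copies of $P$ just found has $(p_0,p_{q+1})=(x,x')$, and whether one has $(p_0,p_{q+1})=(x',x)$. When $p_1$ is the only internal vertex and is a source or a sink, a copy counts in both ways. The number of colors depends only on $F$. By Ramsey's theorem there is a set $X'\subseteq X$ of size $2d+|B|$ whose pairs all have the same color. Choosing $A$ and $A'$ inside $X'$, we see that each pair in $X'$ is joined by each directed thread of length $2$ in the increasing direction, and by each other thread in both directions. Hence an order-preserving injection from $B$ to $X'$ extends to a copy of $F$ in $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forced}]
Let $\ell$ be the length of $F$. By Lemma~\ref{lem:threaded}, it is enough to cut $F$ into threads. If $F$ is directed, then $\ell\ge5$, and we use two threads of lengths $2$ and $\ell-2$. If $F$ is not directed and $\ell$ is even, we use threads of length $2$ only. If $F$ is not directed and $\ell$ is odd, then some vertex has in-degree and out-degree $1$. We make it an internal vertex of a thread of length $3$, and cut the rest into threads of length $2$. In each case the directed threads of length $2$ contain no directed cycle in their union, so the ends of the threads can be ordered as required.
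\end{proof}

The Ramsey argument also shows that the subdigraph in Theorem~\ref{thm:five} cannot be taken to be spanning. Take a large set $X$, and for each ordered pair $(A,A')$ of disjoint $d$-subsets add a vertex with in-neighborhood $A$ and out-neighborhood $A'$. Every spanning subdigraph of positive minimum semidegree then contains a directed $4$-cycle.

\section{Proof of Theorems~\ref{thm:beta} and~\ref{thm:duality}}

Fix $g\ge2$, and call a directed cycle \emph{short} if it has length at most $g$. To obtain outcome~(a) of Theorem~\ref{thm:duality}, we will map the vertices of $D$ at random to the digraph $J$ of Lemma~\ref{lem:target} and keep the arcs that are sent to arcs. This destroys every short cycle. The difficulty is to show that every ordering still has many backward arcs, since there are far more orderings than maps to $J$. We overcome it by first finding weights under which the two ends of each arc have very different weights.

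\begin{definition}
A \emph{$(\lambda,\eta)$-weighting} of a digraph $D$ consists of positive weights $w$ on the vertices and $f$ on the arcs with the following properties.
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} The arcs leaving any vertex $v$ have total weight at most $w(v)$, and so do the arcs entering $v$.
\item\label{W2} If $u$ and $v$ are the ends of an arc $e$ and $w(v)\le w(u)$, then $f(e)\le\eta w(v)$ and $w(u)\ge\lambda w(v)$.
\item\label{W3} In every ordering of $V(D)$, the backward arcs have total weight greater than $w(V(D))/(2g)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:weights}
Let $\lambda\ge2$, $0<\eta\le1/2$ and $K=8g^g\lambda^{12g^2}/\eta$. If no $2gK$-sparse set of arcs meets all short cycles of $D$, then some subdigraph of $D$ has a $(\lambda,\eta)$-weighting.
\end{lemma}
\begin{proof}
Introduce a variable $z(e,v)\ge0$ for every arc $e$ and each of its ends $v$, and consider the system
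\[
\sum_{e\in C}\sum_{v\in e}z(e,v)\ge1\quad\text{for every short cycle $C$},\qquad\quad \sum_{e\ni v}z(e,v)\le K\quad\text{for every vertex $v$}.
\]
It has no solution, for otherwise the arcs $e$ with $z(e,v)\ge1/(2g)$ for some $v$ would form a $2gK$-sparse set meeting all short cycles. By Farkas' lemma, there are numbers $y_C\ge0$ and $\pi_v\ge0$ with
\begin{equation}\label{eq:dual}
\sum_{C\ni e}y_C\le\pi_v\quad\text{whenever $v$ is an end of $e$},\qquad\quad\sum_Cy_C>K\Pi,\quad\text{where }\Pi=\sum_v\pi_v .
\end{equation}

Choose a length $\ell\le g$ carrying at least a $1/g$ fraction of $\sum_Cy_C$, and give each vertex a random class in $\mathbb Z_\ell$. Call a directed $\ell$-cycle \emph{aligned} if the class increases by one along each of its arcs. This happens with probability $\ell^{1-\ell}\ge g^{1-g}$. We may therefore fix the classes so that the aligned cycles have total $y$-weight $Y>g^{-g}K\Pi$. From now on, all cycles are aligned. Note that if $(u,v)$ is an arc of one aligned cycle, then it is an arc of every aligned cycle containing both $u$ and $v$.

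Put $r=12g$. Independently for each vertex $v$, choose a multiplier $m_v$ which equals $\lambda^i$ with probability $\lambda^{-i}/r$ for $i=1,\dots,r$, and equals $0$ otherwise. Then $\mathbb E[m_v]=1$. Define
\[
y'_C=y_C\prod_{v\in C}m_v,\qquad Y'=\sum_Cy'_C,\qquad w(v)=\sum_{C\ni v}y'_C,\qquad f(e)=\sum_{C\ni e}y'_C .
\]
We have $\mathbb E[Y']=Y$ and $\sum_vw(v)=\sum_ef(e)=\ell Y'$. Let $e=(u,v)$ be an arc with $f(e)>0$. Call $e$ \emph{heavy} if $f(e)>\eta\min\{w(u),w(v)\}$, and \emph{flat} if it is not heavy and $w(u)/\lambda<w(v)<\lambda w(u)$. These are the arcs that violate~\ref{W2}.

If $e$ is heavy and $v$ is an end of $e$ of least weight, then~\eqref{eq:dual} gives $w(v)<f(e)/\eta\le\lambda^{rg}\pi_v/\eta$. The arcs incident with $v$ have total weight $2w(v)$. So the heavy arcs always have total weight at most $2\lambda^{rg}\Pi/\eta<Y/4$.

For the flat arcs, let $e=(u,v)$ be an arc of an aligned cycle, and condition on all multipliers except $m_v$. Every cycle through both $u$ and $v$ uses $e$, so there are constants $a,b,c\ge0$ with
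\[
f(e)=am_v,\qquad w(v)=bm_v,\qquad w(u)=c+f(e).
\]
If $e$ is flat, then $f(e)\le w(u)/2$, so that $c\le w(u)\le2c$ and $c/\lambda<bm_v<2\lambda c$. As $2\lambda^2\le\lambda^3$, at most three values of $m_v$ satisfy this. Each of them contributes $a/r$ to the conditional expectation of $f(e)$, which is $a$. It follows that the expected total weight of the flat arcs is at most $3\ell Y/r\le Y/4$.

Consequently, there is an outcome in which the heavy and flat arcs have total weight less than $Y'/2$. Delete these arcs, as well as all vertices and arcs of weight zero. What remains satisfies~\ref{W1} and~\ref{W2}. In any ordering, every directed cycle has a backward arc, so the backward arcs had total weight at least $Y'$ before the deletion. Afterwards their weight exceeds $Y'/2\ge\sum_vw(v)/(2g)$, which is~\ref{W3}.
\end{proof}

The next lemma is the heart of the proof. We count acyclic orientations separately above each weight threshold. A similar count was used by Mohar and Wu~\cite{MW} for random orientations of graphs.

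\begin{lemma}\label{lem:labels}
There are $\lambda\ge2$ and $0<\eta_0\le1/2$, depending only on $g$, such that for every $k\ge1$, every digraph $D$ with a $(\lambda,\eta_0/k)$-weighting has a subdigraph $H$ as in Theorem~\ref{thm:duality}(a).
\end{lemma}
\begin{proof}
Let $\varepsilon=1/(50g)$, let $J$ be given by Lemma~\ref{lem:target} with $\gamma=\varepsilon/2$, and let $M=|V(J)|$. Since $J$ has no loops, $\gamma M>1$, and in particular $M\ge3$. Put
\[
s=M^2/\varepsilon,\qquad \Lambda=s^2/\varepsilon,\qquad\lambda=\varepsilon^{-1}\ln\Lambda,\qquad\eta_0=\varepsilon^2/s^2,\qquad\eta=\eta_0/k .
\]
Let $(w,f)$ be a $(\lambda,\eta)$-weighting of $D$ and write $W=w(V(D))$. Give every vertex $v$ an independent and uniformly random \emph{label} $\varphi(v)\in V(J)$. Let $H$ be the spanning subdigraph of $D$ formed by the arcs that $\varphi$ maps to arcs of $J$. We must show that $\beta(H)\ge k$ for some choice of $\varphi$.

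The \emph{out-star} with \emph{center} $v$ is the set of arcs from $v$ to vertices of larger weight, and the \emph{in-star} with center $v$ is the set of arcs to $v$ from vertices of larger weight. The other end of such an arc is its \emph{leaf}. By~\ref{W2}, every arc lies in exactly one star. For a star $S$ with center $v$ we write $w_S=w(v)$, so that $f(S)\le w_S$ by~\ref{W1}. Call $S$ \emph{large} if $f(S)\ge\varepsilon w_S$.

From every large star we draw a \emph{sample} of $s$ arcs, with repetition and with probabilities proportional to $f$. All draws are independent of each other and of the labels. The samples serve only for the analysis. Given an ordering $\sigma$ of $V(D)$, the \emph{front} of a large out-star consists of the $\varepsilon s$ entries of its sample whose leaves come first in $\sigma$. For a large in-star we take those whose leaves come last. Thus, if at least $\varepsilon s$ entries of a sample are backward, then so is the whole front. A large star is \emph{poor for $\sigma$} if no arc of its front belongs to $H$. Let $P(\sigma)$ be the sum of $w_S$ over the stars that are poor for $\sigma$.

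\begin{claim}\label{clm:poor}
$\mathbb E\big[\max_\sigma P(\sigma)\big]\le10\varepsilon W$.
\end{claim}

We first deduce the lemma from the claim. Fix a labeling for which the expectation of $\max_\sigma P(\sigma)$ over the samples is at most $10\varepsilon W$. This fixes $H$. Suppose that $\beta(H)<k$, and let $\sigma$ be an ordering that witnesses this. The backward arcs of $H$ form a $k$-sparse set, so by~\ref{W2} their total weight is at most $k\eta W$. We bound the weight of the backward arcs of $D$ by dividing the stars into four groups.
\begin{itemize}
\item The stars which are not large have total weight at most $2\varepsilon W$.
\item The stars $S$ whose backward arcs have weight less than $2\varepsilon f(S)$ contribute at most $2\varepsilon W$, since all arcs together have weight at most $W$.
\item The stars $S$ in which the backward arcs of $H$ have weight at least $f(S)/(4s)$ have total weight at most $4sk\eta W\le\varepsilon W$.
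\item Let $S$ be any other star. The number of backward entries in its sample is binomial with mean at least $2\varepsilon s=2M^2$. By Chebyshev's inequality, it is less than $\varepsilon s$ with probability at most $2/M^2\le1/4$. The probability that the sample contains a backward arc of $H$ is also at most $1/4$. Hence $S$ is poor for $\sigma$ with probability at least $1/2$. So these stars have total weight at most $2\,\mathbb E[P(\sigma)]\le20\varepsilon W$.
\end{itemize}
Altogether, the backward arcs of $D$ have weight at most $25\varepsilon W=W/(2g)$, contrary to~\ref{W3}.

\begin{proof}[Proof of Claim~\ref{clm:poor}]
Call a large star \emph{typical} if the $s$ leaves of its sample are distinct and no label occurs on more than $2s/M$ of them. A single draw yields any given arc with probability at most $\eta/\varepsilon$, so a repetition occurs with probability at most $s^2\eta/\varepsilon\le\varepsilon$. If there is no repetition, then by Chebyshev's inequality some label occurs too often with probability at most $M\cdot M/s=\varepsilon$. Each vertex is the center of two stars. Therefore the expected sum of $w_S$ over the large stars which are not typical is at most $4\varepsilon W$. By symmetry, it now suffices to show that the typical poor out-stars contribute at most $3\varepsilon W$ to the expected maximum. We prove this conditionally on the samples.

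For $x>0$, let $n_x$ be the number of vertices of weight at least $x$, and let $\mathcal S_x$ be the set of large out-stars with $w_S\ge x$, so that $|\mathcal S_x|\le n_x$. Let $N_x(\sigma)$ count the stars in $\mathcal S_x$ which are typical and poor for $\sigma$.

Fix $\sigma$, and expose the labels in order of non-increasing weight. When we come to the center $v$ of a star $S\in\mathcal S_x$, the labels of its leaves are already known, and so is whether $S$ is typical. If it is, then the leaves of its front carry at least $\varepsilon s/(2s/M)=\varepsilon M/2$ different labels. By the choice of $J$, fewer than $\varepsilon M/2$ vertices of $J$ send no arc to this set of labels. So the conditional probability that $\varphi(v)$ makes $S$ poor is at most $\varepsilon/2$. It follows that
\begin{equation}\label{eq:moment}
\mathbb E\big[e^{N_x(\sigma)}\big]\le\big(1+(e-1)\varepsilon/2\big)^{n_x}\le e^{\varepsilon n_x}.
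\end{equation}

Next we count the orderings that need to be considered. By~\ref{W2}, all leaves of stars in $\mathcal S_x$ have weight at least $\lambda x$. Let $\Gamma$ be the graph on the $n_{\lambda x}$ vertices of weight at least $\lambda x$ in which two vertices are adjacent if they are leaves in the sample of a common star of $\mathcal S_x$. Its degrees sum to at most $s^2n_x$. The fronts of the stars in $\mathcal S_x$, and hence $N_x(\sigma)$, depend on $\sigma$ only through the acyclic orientation which $\sigma$ induces on $\Gamma$.

An acyclic orientation is determined by its out-degrees, because two orientations with the same out-degrees differ on a union of directed cycles. Since $1+t\le\Lambda e^{t/\Lambda}$ for $t\ge0$, the number of acyclic orientations of $\Gamma$ is at most
\[
\prod_{u\in V(\Gamma)}\big(1+d_\Gamma(u)\big)\le\exp\big(n_{\lambda x}\ln\Lambda+s^2n_x/\Lambda\big)=\exp\big(\varepsilon\lambda n_{\lambda x}+\varepsilon n_x\big).
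\]
Together with~\eqref{eq:moment} and Jensen's inequality, this gives
\[
\mathbb E\big[\max_\sigma N_x(\sigma)\big]\le\ln\mathbb E\big[\max_\sigma e^{N_x(\sigma)}\big]\le\varepsilon\lambda n_{\lambda x}+2\varepsilon n_x .
\]
The typical poor out-stars contribute exactly $\int_0^\infty N_x(\sigma)\,dx$ to $P(\sigma)$. Also, $\int_0^\infty n_x\,dx=W$ and $\int_0^\infty n_{\lambda x}\,dx=W/\lambda$. So the expected maximum of their contribution is at most $3\varepsilon W$.
\end{proof}
This completes the proof of the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:duality}]
Take $\lambda$ and $\eta_0$ from Lemma~\ref{lem:labels}, and let $b_g=\lceil16g^{g+1}\lambda^{12g^2}/\eta_0\rceil$. If~(b) fails, then by Lemma~\ref{lem:weights} some subdigraph of $D$ has a $(\lambda,\eta_0/k)$-weighting. Lemma~\ref{lem:labels} now gives~(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:beta}]
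Put $c_g=2(b_g+1)$ and apply Theorem~\ref{thm:duality}. In case~(a) we are done, because the homomorphic image of a short cycle contains a short cycle. In case~(b), let $E$ be the sparse set of arcs, so that $D-E$ has directed girth greater than $g$. If $\beta(D-E)\le k-1$, then in some ordering the backward arcs of $D$ form a $(b_gk+k-1)$-sparse set. This gives $\beta(D)<c_gk$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:five}}

In case~(b) of Theorem~\ref{thm:duality} we can no longer delete the sparse set, since it may contain all arcs entering some vertex. Instead, every vertex will own a set of out-arcs and a set of in-arcs, and will keep $k$ arcs from each. It is convenient to redirect each arc away from its owner, which leads to the following notion.

\begin{definition}
A \emph{pool system} is a digraph $O$ whose arcs are partitioned into sets, called \emph{pools}, such that the arcs of a pool have a common tail and each vertex is the tail of at most two pools. To \emph{thin} a pool to size $k$ is to delete all but $k$ of its arcs.
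\end{definition}

Directed cycles in a pool system are removed by the local lemma, as in~\cite{DKMR}.

\begin{lemma}\label{lem:cycles}
For every $k$ there is a $d$ such that, in any pool system whose pools have size at least $d$, the pools can be thinned to size $k$ so that no directed cycle of length $3$ or $4$ remains.
\end{lemma}
\begin{proof}
We may assume that all pools have size $d$. Keep each arc independently with probability $p=d^{-7/8}$. The bad events are that a given directed cycle of length $3$ or $4$ is kept, and that a given pool keeps fewer than $k$ arcs. A vertex $v$ lies on at most $(2d)^{\ell-1}$ directed $\ell$-cycles. So the bad events involving an arc with tail $v$ have total probability at most
\[
(2d)^2p^3+(2d)^3p^4+2\Pr[\operatorname{Bin}(d,p)<k],
\]
which is less than $1/16$ for large $d$. The arcs involved in one event have at most four different tails, so Lemma~\ref{lem:LLL} applies.
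\end{proof}

Let $O$ be a pool system and let $G$ be another digraph on the same vertex set. A \emph{detour} for an arc $(v,x)$ of $O$ is a directed path of length $2$ or $3$ from $v$ to $x$ in $O\cup G$. We remove detours by thinning one class of vertices at a time, while the other classes have much smaller out-degrees. Unequal degrees are exploited in a related way in~\cite[Lemma~4.5]{CJPS}.

\begin{lemma}\label{lem:detours}
For all $k$ and $K$ there is a $d$ with the following property. If $\Delta^+(G)\le K$ and all pools of $O$ have size at least $d$, then the pools can be thinned to size $k$ so that no arc of the resulting pool system has a detour.
\end{lemma}
\begin{proof}
The \emph{depth} of a detour is the number of its arcs, other than the first, which are not in $G$. We show by induction on $h$ that all detours of depth at most $h$ can be removed once $d\ge d_h(k,K)$, for a suitable function $d_h$. The lemma is the case $h=2$.

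Assume that all pools have size exactly $d$. For an arc $a=(v,u)$ of $O\cup G$, let $Q(a)$ be the set of vertices other than $v$ which can be reached from $u$ by a directed path of length $0$, $1$ or $2$ in $G$. Then $|Q(a)|\le q:=(K+1)^2$.

For $h=0$ we treat each vertex $v$ separately. First delete from its pools the at most $Kq$ arcs whose heads lie in $Q(a)$ for some arc $a$ of $G$ leaving $v$. Then choose a uniformly random $k$-subset of each pool at $v$. There are at most $2dq$ ordered pairs $(a,a')$ of distinct pool arcs at $v$ such that the head of $a'$ lies in $Q(a)$. Each pair is chosen with probability at most $k^2/(d-Kq)^2$. For large $d$, some choice therefore contains no such pair, and then no detour of depth $0$ starts at $v$.

Now let $h\ge1$. Call an arc $a$ with tail $v$ \emph{clean}, with respect to a partition of the vertices, if $Q(a)$ is disjoint from the class of $v$. Let $\omega(v,u)$ be the number of arcs $a$ of $G$ leaving $v$ with $u\in Q(a)$, plus $1/d$ times the number of such arcs of $O$. Then $\sum_u\omega(v,u)\le(K+2)q$. By Lemma~\ref{lem:coloring}, there is a partition $V_1,\dots,V_m$, where $m$ depends only on $K$, in which every vertex has $\omega$-weight less than $1/2$ on its own class. Thus all arcs of $G$, and at least half of the arcs of each pool, are clean. Delete the arcs which are not clean.

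Put $t_0=k$ and $t_j=\max\{t_{j-1},\,d_{h-1}(k,K+2t_{j-1})\}$ for $1\le j\le m$, and let $d_h(k,K)=2t_m$. Thin the pools with tail in $V_j$ to size $t_j$, for every $j$. We now perform steps $j=m,m-1,\dots,1$. At step $j$, let $G_j$ be the union of $G$ and all current pools with tail outside $V_j$. These pools have size at most $t_{j-1}$, so $\Delta^+(G_j)\le K+2t_{j-1}$. By induction, we can thin the pools with tail in $V_j$ to size $k$ so that none of their arcs has a detour of depth at most $h-1$ with respect to $G_j$.

Suppose that, at the end, a pool arc with tail $v\in V_j$ has a detour of depth at most $h$ with respect to $G$. This detour was also present at the end of step $j$. Let $a$ be its first arc. If its depth is positive, let $a'$ be the first arc after $a$ which is not in $G$. The tail of $a'$ lies in $Q(a)$, and hence outside $V_j$, because $a$ is clean. So $a'$ is an arc of $G_j$. In either case the detour has depth at most $h-1$ with respect to $G_j$, a contradiction.
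\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Let $K=b_4k$. Let $d_1$ be given by Lemma~\ref{lem:detours} for $k$ and $K$, and let $d_2$ be given by Lemma~\ref{lem:cycles} with $d_1$ in place of $k$. Put $d_3=d_2+K$ and $d=4d_3$, and let $D$ be a digraph with $\delta^0(D)\ge d$.

We first choose owners. Form a bipartite graph with two nodes $v^+,v^-$ for each vertex $v$ on one side, and the unordered pairs of vertices on the other. Join $v^+$ to $\{v,u\}$ if $(v,u)$ is an arc, and join $v^-$ to $\{v,u\}$ if $(u,v)$ is an arc. Nodes on the first side have degree at least $4d_3$, and pairs have degree at most $4$. By Hall's theorem, every node $v^\pm$ can be given $d_3$ adjacent pairs, with no pair given twice. The corresponding arcs form a spanning oriented subgraph $D_0$ of $D$. Every arc of $D_0$ is \emph{owned} by exactly one of its ends, and every vertex owns $d_3$ of its out-arcs and $d_3$ of its in-arcs.

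Apply Theorem~\ref{thm:duality} to $D_0$ with $g=4$. The subdigraph in case~(a) has no digon, no triangle and no directed $4$-cycle, and we are done by Observation~\ref{obs:beta}. So suppose that a $K$-sparse set $E$ meets every directed $4$-cycle of $D_0$, and fix an assignment of its arcs to their ends which witnesses the sparseness.

Delete every arc of $E$ that is assigned to its owner. Redirect all remaining arcs of $D_0$ away from their owners. This gives a pool system $O$, where the two pools at a vertex come from the out-arcs and the in-arcs that it owns. All pools have size at least $d_2$. Let $G$ consist of the reversals of those arcs of $O$ which come from $E$. The tail of an arc of $G$ is the vertex to which the corresponding arc of $E$ is assigned, so $\Delta^+(G)\le K$.

Thin the pools to size $d_1$ by Lemma~\ref{lem:cycles}, and then to size $k$ by Lemma~\ref{lem:detours}. Call the result $O'$, and let $H\subseteq D_0$ be obtained from $O'$ by restoring the original directions. Then $\delta^0(H)\ge k$, and $H$ has no digon. A triangle of $H$ would appear in $O'$ either as a directed triangle or as an arc with a detour of length $2$. Both are excluded.

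Finally, suppose that $H$ has a directed $4$-cycle, and consider how its arcs are directed in $O'$. They do not all point the same way around the cycle, by Lemma~\ref{lem:cycles}. If exactly three of them do, then these form a detour for the fourth. So two arcs point each way. At least one of the four comes from $E$, and we replace it by its reversal in $G$. Now three arcs point the same way, and they form a detour for the fourth, which is an arc of $O'$. This contradiction completes the proof.
\end{proof}

\section{Open questions}

We have determined the $\delta^0$-avoidable cycles, but not all $\delta^0$-avoidable digraphs. Lemma~\ref{lem:threaded} shows that the answer must look quite different from the one for out-degrees.

\begin{question}
Which digraphs are $\delta^0$-avoidable?
\end{question}

The bound in Theorem~\ref{thm:five} grows very quickly, because of the recursion in Lemma~\ref{lem:detours}. It would be interesting to know whether a polynomial bound holds. For strong connectivity, Theorem~\ref{thm:forced} shows that directed girth $6$ cannot be guaranteed, but our positive argument does not preserve connectivity.

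\begin{question}
Does every digraph of sufficiently large strong connectivity have a strongly $k$-connected subdigraph of directed girth at least $5$?
\end{question}

In case~(a) of Theorem~\ref{thm:duality}, every cycle of length at most $g$ in $H$ has equally many forward and backward arcs. In case~(b) we only remove directed cycles, which leaves the following open.

\begin{question}
Is every oriented cycle with different numbers of forward and backward arcs $\beta$-avoidable?
\end{question}

Lastly, a natural strengthening of Corollary~\ref{cor:dichromatic} concerns the fractional dichromatic number. For $g=2$, the essential case is a theorem of Mohar and Wu~\cite{MW}.

\begin{question}
Does every digraph of sufficiently large fractional dichromatic number have a subdigraph of fractional dichromatic number at least $k$ and directed girth greater than $g$?
\end{question}

\end{document}
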